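\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Oe}{\Omega_\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\allowdisplaybreaks

\begin{document}

\title{\Large Homogenization of the Poisson--Nernst--Planck system at vanishing Debye length, without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classical Poisson--Nernst--Planck system for any number of species in a porous medium formed by charged grains of size $\e$, as the Debye length $\lambda$ tends to zero. The grains may be arranged periodically, randomly, or with no repetitive structure, and the medium may touch reservoirs held at arbitrary voltages. We treat the whole range $\e\lesssim\lambda\ll1$; for $\lambda\ll\e$ the free energy cannot stay bounded. On every time interval, and without smallness or regularity hypotheses, weak solutions of bounded free energy converge along subsequences to weak solutions of an electroneutral cross-diffusion system. Its coefficients are determined by the equilibrium states of the medium. For periodic and stationary ergodic media we obtain the space-charge model if $\lambda\sim\e$, and the Teorell--Meyer--Sievers model with Donnan boundary conditions if $\lambda\gg\e$. The main estimate shows that the set where the ions fail to screen the grains has measure $O(\lambda^2)$ and bounded capacity. A weak--strong uniqueness theorem complements the convergence result.
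\end{abstract}

\section{Introduction}

This paper derives the macroscopic limit of the Poisson--Nernst--Planck (PNP) system in a charged porous medium when the pore size $\e$ and the Debye length $\lambda=\lambda_\e$ tend to zero together. The concentrations $c_{i,\e}$ of $P$ ionic species and the electric potential $\phi_\e$ solve, in the pore space $\Oe\subset\Omega$,
\begin{subequations}\label{PNP}
\begin{align}
\partial_tc_{i,\e}+\nabla\cdot J_{i,\e}&=0 &&\text{in }(0,T)\times\Oe,\\
-\lambda^2\Delta\phi_\e&=\textstyle\sum_{i}z_ic_{i,\e} &&\text{in }(0,T)\times\Oe,\\
J_{i,\e}\cdot\nu=0,\quad\lambda^2\nabla\phi_\e\cdot\nu&=\xi_\e &&\text{on }(0,T)\times(\partial\Oe\setminus\Gamma_D),\\
c_{i,\e}=c_i^D,\quad\phi_\e&=\phi^D &&\text{on }(0,T)\times\Gamma_D,\\
c_{i,\e}(0)&=c^0_{i,\e} &&\text{in }\Oe,
\end{align}
\end{subequations}
with the fluxes
\begin{equation}
J_{i,\e}=-D_i\left(\nabla c_{i,\e}+z_ic_{i,\e}\nabla\phi_\e\right).
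\end{equation}
Here $D_i$ and $z_i$ are the diffusivities and valences, $\nu$ is the outer normal, and $\xi_\e$ is the charge density on the pore walls. Along the possibly empty part $\Gamma_D$ of $\partial\Omega$, the electrolyte touches reservoirs of prescribed composition and voltage. Lengths are measured in units of the sample size.

In clays and ion-exchange membranes both $\e$ and $\lambda$ are very small, and they are often comparable; see the dimensional analysis in \cite{ABDMP}. Two macroscopic models are classical. The Teorell--Meyer--Sievers model \cite{Teo} takes the potential to be constant across a pore. The space-charge model \cite{GO} determines it from a Poisson--Boltzmann equation in the pore. Formal upscalings can be found in \cite{MM,LC,SB}. These descriptions rest on the hypothesis that the ions remain in local thermodynamic equilibrium while the sample as a whole does not.

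Rigorous periodic homogenization of the nonlinear system was carried out for two species in \cite{Sch,RMK}. Bhattacharya, Gahn and Neuss-Radu \cite{BGN}, whose work is our starting point, treat any number of species with the regularized diffusion $\Delta(c+\eta c^p)$, $\eta>0$. They use a permittivity $\e^\alpha$ and a mobility $\e^\beta$, which after a rescaling of the potential amounts to $\lambda^2=\e^{\alpha-\beta}$. Their condition $\alpha\le\beta$ thus says that the Debye length is at least as large as the sample. Bhattacharya \cite{Bha} removed the regularization for $\lambda=1$. The scaling $\lambda\sim\e$ was treated by Allaire, Mikeli\'c and Piatnitski in periodic media \cite{AMP}, and by Mikeli\'c and Piatnitski in random media \cite{MP}. These two papers include Stokes flow, but concern stationary equations linearized at equilibrium.

We consider \eqref{PNP} itself, for $\lambda\to0$ with $\e/\lambda$ bounded. In the notation of \cite{BGN} this is the range $\beta<\alpha\le\beta+2$. It contains every scaling with $\lambda\to0$ in which the free energy can stay bounded (Remark \ref{rem:sharp}). Our main result, Theorem \ref{thm:main}, states that weak solutions converge along subsequences to weak solutions of
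\begin{equation}\label{macro}
\partial_tm_i(x,a)=\nabla\cdot\Big(D_iA_i(x,a)\big(\nabla a_i+z_ia_i\nabla\Phi\big)\Big),\qquad\sum_iz_ia_i=1 .
\end{equation}
The unknowns are the activities $a=(a_1,\dots,a_P)$ and a potential $\Phi$. The mean concentrations $m_i$ and the matrices $A_i$ depend only on the medium, the valences and $\lambda_\e$. Local equilibrium is part of the conclusion. The number of species, the dimension, the time interval and the size of the data are arbitrary. The initial state need not be in local equilibrium, and no regularity of the limit is assumed. The medium need not be periodic or stationary. If it is, Theorem \ref{thm:random} gives deterministic formulas for $m_i$ and $A_i$ and recovers the two classical models. Theorem \ref{thm:ws} shows that the whole sequence converges for well-prepared data as long as \eqref{macro} has a positive Lipschitz solution. We know of no earlier convergence theorem for $\lambda\to0$ that covers weak solutions on arbitrary time intervals in such media.

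The difficulty is that the free energy controls only $\lambda\nabla\phi_\e$. For $\lambda\sim\e$ the diffusive and electric parts of the flux are each of order $\e^{-1}$, and only their sum is bounded. The estimates of \cite{BGN,Bha}, which treat them separately, are then unavailable. Moreover, the dissipation vanishes where the ions are absent, so thin depleted walls could conceivably cut the medium into insulated pieces.

We split the potential as $\phi_\e=\Phi_\e+\psi_\e$, where $\psi_\e$ is an algebraic function of the concentrations. This is a variant of the virtual reservoir variables of the physical literature \cite{GO,MM}, with the difference that our reservoir carries a nonzero charge. Where $\psi_\e$ is bounded, the dissipation controls $\nabla\Phi_\e$ and the gradients of the activities separately. A Stampacchia truncation against a bounded barrier then shows that $\psi_\e$ is bounded outside a set of measure $O(\lambda^2)$ and bounded capacity (Theorem \ref{thm:screen}). This excludes the walls. It also reduces the identification of the fluxes to the method of oscillating test functions of Murat and Tartar \cite{MT} for a family of linear problems.

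Section \ref{sec:micro} describes the medium and constructs weak solutions. Section \ref{sec:est} contains the uniform estimates, and Section \ref{sec:macro} the passage to the limit. Open questions are discussed in Section \ref{sec:disc}. Auxiliary results are collected in the appendix.

\section{The microscopic model}\label{sec:micro}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. Let $\Gamma_D\subset\partial\Omega$ be empty or the closure of a relatively open set with Lipschitz relative boundary. Then smooth functions vanishing on $\Gamma_D$ are dense among the $W^{1,q}$-functions vanishing there, for $q=1,2$.

Let $Y=(0,1)^n$, and let $Y^s$ be an open Lipschitz set such that $\overline{Y^s}\subset Y$ and $Y^f=Y\setminus\overline{Y^s}$ is connected. Fix $L\ge1$. For each $\e$ in a sequence tending to zero, we are given finitely many maps $\Lambda_k:Y\to\Omega$ with the following properties:
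\begin{itemize}[noitemsep]
\item each $\e^{-1}\Lambda_k$ is $L$-bi-Lipschitz;
\item the cells $Z_k=\Lambda_k(Y)$ are pairwise disjoint;
\item every point of $\Omega$ lies within distance $L\e$ of a cell.
\end{itemize}
The grains are $S_k=\Lambda_k(Y^s)$, and
\[
\Oe=\Omega\setminus\bigcup_k\overline{S_k},\qquad\Gamma_\e=\bigcup_k\partial S_k .
\]
No relation is assumed between different grains or different values of $\e$. The periodic medium of \cite{BGN} corresponds to $\Lambda_k(y)=\e(k+y)$.

We write $\one_\e$ for the characteristic function of $\Oe$. Weak limits of functions on $\Oe$ refer to their extensions by zero, and convergence in measure refers to $\Oe$. Spatial integrals and norms without a stated domain are taken over $\Oe$, or over $\Omega$ for limit quantities. We set $\tau_K(s)=\max(-K,\min(s,K))$. Constants $C$ are independent of $\e$ and $t$.

\subsection{Assumptions on the data}

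With $\Psi(r)=r\log r-r+1$, define the free energy density and the free energy by
\begin{equation}\label{energy}
W_\e(c,\phi)=\sum_i\Psi(c_i)+\frac{\lambda^2}2|\nabla\phi|^2,\qquad
V_\e=\int\Big(W_\e(c_\e,\phi_\e-\phi^D)-\sum_ic_{i,\e}\log c_i^D\Big).
\end{equation}
\begin{itemize}[noitemsep]
\item[(A1)] $T>0$, $D_i>0$ and $z_i\in\R\setminus\{0\}$. At least one $z_i$ is positive.
\item[(A2)] $\xi_\e=0$ on $\partial\Omega$ and $|\xi_\e|\le L\e$ on $\Gamma_\e$. Each grain has net charge $Q_k=\int_{\partial S_k}\xi_\e\,dS\le-\e^n/L$.
\item[(A3)] $c_i^D>0$ and $\phi^D$ are Lipschitz functions on $\overline\Omega$. We put $\mu_i^D=\log c_i^D+z_i\phi^D$. If $\Gamma_D=\emptyset$, we take $c_i^D=1$ and $\phi^D=0$.
\item[(A4)] $\lambda\to0$ and $\e\le L\lambda$.
\item[(A5)] $0\le c^0_{i,\e}\in L^\infty(\Oe)$ and $V_\e(0)\le L$. If $\Gamma_D=\emptyset$, then $\int\sum_iz_ic^0_{i,\e}+\sum_kQ_k=0$.
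\end{itemize}
The density $\xi_\e$ may change sign on a grain. Positively charged media are covered by reversing all signs. No uniform $L^\infty$-bound is required in (A5).

\subsection{Variational formulation of the microscopic problem}

Put $\rho_\e=\sum_iz_ic_{i,\e}$ and
\[
g_{i,\e}=2\nabla\sqrt{c_{i,\e}}+z_i\sqrt{c_{i,\e}}\,\nabla\phi_\e,\qquad
J_{i,\e}=-D_i\sqrt{c_{i,\e}}\,g_{i,\e},\qquad
\cD_\e=\sum_iD_i\int|g_{i,\e}|^2 .
\]

\begin{definition}\label{def:weak}
A pair $(c_\e,\phi_\e)$ is a weak solution of \eqref{PNP} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $c_{i,\e}\ge0$ is weakly continuous from $[0,T]$ to $L^1(\Oe)$. For a.e.\ $t$, $\sqrt{c_{i,\e}}\in W^{1,1}(\Oe)$ with trace $\sqrt{c_i^D}$ on $\Gamma_D$. Moreover, $g_{i,\e}\in L^2((0,T)\times\Oe)$.
\item For all $t$, $\phi_\e\in H^1(\Oe)$ has trace $\phi^D$ on $\Gamma_D$, and
\begin{equation}\label{poisson}
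\lambda^2\int\nabla\phi_\e\cdot\nabla f=\int\rho_\e f+\int_{\Gamma_\e}\xi_\e f\,dS
\end{equation}
for all $f\in H^1(\Oe)\cap L^\infty(\Oe)$ vanishing on $\Gamma_D$.
\item For all $t$ and all Lipschitz functions $\varphi$ on $[0,T]\times\overline\Omega$ vanishing on $\Gamma_D$,
\begin{equation}\label{transport}
\int c_{i,\e}(t)\varphi(t)-\int c^0_{i,\e}\varphi(0)=\int_0^t\!\!\int\big(c_{i,\e}\partial_t\varphi+J_{i,\e}\cdot\nabla\varphi\big).
\end{equation}
\item For all $t$,
\begin{equation}\label{EI}
V_\e(t)+\int_0^t\Big(\cD_\e+\sum_i\int J_{i,\e}\cdot\nabla\mu_i^D\Big)\le V_\e(0).
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:sharp}
The bound on $\e/\lambda$ is forced by the bound on the free energy. Indeed, test \eqref{poisson} at $t=0$ with a cut-off function that equals one on the grains and vanishes at distance $\delta\e$ from them. Its support in $\Oe$ has measure at most $C\delta$, and its gradient has $L^2$-norm at most $C/(\e\sqrt\delta)$. Since $V_\e(0)\le L$ makes $c^0_\e$ equi-integrable, we get
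\[
C^{-1}\le\Big|\sum_kQ_k\Big|\le o_\delta(1)+\frac{C\lambda}{\e\sqrt\delta},
\]
where $o_\delta(1)\to0$ as $\delta\to0$, uniformly in $\e$. Fixing a small $\delta$ gives $\e\le C\lambda$.
\end{remark}

\subsection{Existence for the microscopic model}

Global weak solutions for several species were constructed in \cite{BFPR} under other boundary conditions. We give a short argument for the class of Definition \ref{def:weak}.

\begin{proposition}
Under (A1)--(A5), problem \eqref{PNP} has a weak solution for each $\e$.
\end{proposition}
\begin{proof}
We omit $\e$. Take increasing finite-dimensional spaces $X_N$ whose union is dense in $\{f\in C^1(\overline\Omega):f|_{\Gamma_D}=0\}$. Replace \eqref{poisson} by its Galerkin approximation, with $\phi^N-\phi^D$ and $f$ in $X_N$. If $\Gamma_D=\emptyset$, we include the constants in $X_N$ and give $\phi^N$ mean zero; solvability then follows from (A5) and conservation of mass.

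The drift $\nabla\phi^N\in L^\infty$ is an affine function of finitely many moments of $c^N$. Linear parabolic theory and the contraction principle give a bounded nonnegative solution $c^N\in L^2_tH^1_x$, which can be continued while $\|c^N\|_{L^1}$ stays bounded. Test the $i$-th equation with
\[
\log(c_i^N+\delta)-\log(c_i^D+\delta)+z_i(\phi^N-\phi^D),
\]
sum over $i$ and let $\delta\to0$. This gives \eqref{EI}, since the Galerkin projection does not increase the initial energy. The bounds of Proposition \ref{prop:energy} below follow, uniformly in $N$. In particular, $c^N$ is global.

By \eqref{transport} and the Arzel\`a--Ascoli theorem, along a subsequence $c^N(t)\wto c(t)$ in $L^1$ for all $t$. Hence $\phi^N(t)\wto\phi(t)$ in $H^1$. The identity $2\nabla\sqrt{c_i^N}=g_i^N-z_i\sqrt{c_i^N}\nabla\phi^N$ bounds $\sqrt{c^N(t)}$ in $W^{1,1}$ whenever the dissipation at time $t$ is bounded. Rellich's theorem, equi-integrability and Lemma \ref{lem:time} give $\sqrt{c^N}\to\sqrt c$ in $L^2((0,T)\times\Oe)$.

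Therefore $\nabla\sqrt{c_i^N}$ and $J_i^N$ converge weakly in $L^1$ to the expected limits, and the traces are preserved. We obtain \eqref{transport}, and \eqref{EI} follows by lower semicontinuity. Finally, \eqref{poisson} holds for smooth $f$, and extends to bounded $f\in H^1$ by approximation and truncation.
\end{proof}

\section{Uniform estimates for the microscopic solutions}\label{sec:est}

From now on (A1)--(A5) hold, $\e$ is small, and $(c_\e,\phi_\e)$ is any weak solution.

\begin{proposition}\label{prop:energy}
We have $\sup_t\int W_\e(c_\e,\phi_\e)+\int_0^T\cD_\e\le C$. In particular, $c_\e(t)$ is equi-integrable uniformly in $t$, and $J_{i,\e}$ is equi-integrable in space and time.
\end{proposition}
\begin{proof}
The last integrand in \eqref{EI} is bounded in modulus by $\frac12D_i|g_{i,\e}|^2+Cc_{i,\e}$. Also $\int(|c_\e|+W_\e(c_\e,\phi_\e))\le 2V_\e+C$. Gronwall's lemma gives the estimate. The last claim follows from $|J_{i,\e}|=D_i\sqrt{c_{i,\e}}\,|g_{i,\e}|$.
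\end{proof}

The next lemma screens the grains by a strictly positive charge density whose potential is bounded.

\begin{lemma}\label{lem:barrier}
There are constants $0<q_*<q^*$ and $M_0$, and functions $q_\e$ and $\chi_\e\in H^1(\Oe)$, such that $q_*\le q_\e\le q^*$, $|\chi_\e|\le M_0$ and
\begin{equation}\label{barrier}
\lambda^2\int\nabla\chi_\e\cdot\nabla f=\int q_\e f+\int_{\Gamma_\e}\xi_\e f\,dS\qquad\text{for all }f\in H^1(\Oe).
\end{equation}
\end{lemma}
\begin{proof}
The sets $U_k=\{x\in\Oe:\operatorname{dist}(x,Z_k)\le L\e\}$ cover $\Oe$ with bounded overlap, and $|U_k|$ is comparable to $\e^n$. By (A2), the function
\[
q^0_\e=-\sum_kQ_k|U_k|^{-1}\one_{U_k}
\]
lies between two positive constants.

Let $f\in W^{1,1}(\Oe)$. After subtracting a constant, we can extend $f$ to $\R^n$ with $\|\nabla f\|_{L^1(\R^n)}\le C\|\nabla f\|_{L^1(\Oe)}$, by Lemma \ref{lem:ext}. Let $B_k\supset U_k\cup Z_k$ be a ball of radius $C\e$. The scaled trace and Poincar\'e inequalities give
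\[
\Big|\int_{\partial S_k}\xi_\e f\,dS-\frac{Q_k}{|U_k|}\int_{U_k}f\Big|\le C\e\|\nabla f\|_{L^1(B_k)} .
\]
The left side is unaffected by adding a constant to $f$. We sum over $k$ and apply the Hahn--Banach theorem to find a vector field $H_\e$ with
\begin{equation}\label{smear}
\int q^0_\e f+\int_{\Gamma_\e}\xi_\e f\,dS=\int H_\e\cdot\nabla f,\qquad|H_\e|\le C\e .
\end{equation}
For $\ell=K\e$, let $\chi_\e\in H^1(\Oe)$ solve
\[
\lambda^2\int\big(\nabla\chi_\e\cdot\nabla f+\ell^{-2}\chi_\e f\big)=\int H_\e\cdot\nabla f\qquad\text{for all }f\in H^1(\Oe).
\]
Lemma \ref{lem:sup} gives $|\chi_\e|\le CK\e^2/\lambda^2$ with $C$ independent of $K$. Thus \eqref{barrier} holds with $q_\e=q^0_\e-\lambda^2\ell^{-2}\chi_\e$, and $|q_\e-q^0_\e|\le C/K$. Fix $K$ large and use (A4).
\end{proof}

We now introduce the variables in which the limit is taken. Let $z_*=\min_i|z_i|$ and
\[
\cA=\Big\{b\in[0,\infty)^P:\sum_iz_ib_i=1\Big\},\qquad R_b(s)=\sum_iz_ib_ie^{-z_is},\qquad I(b)=\sum_iz_i^2b_i .
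\]
On $\cA$ we have $|b|\ge C^{-1}$ and $I(b)\ge C^{-1}|b|$. Separating positive and negative valences gives
\begin{equation}\label{Rsign}
R_b(s)\le e^{-z_*s}\quad(s\ge0),\qquad R_b(s)\ge e^{-z_*s}\quad(s\le0).
\end{equation}
For $s$ in a bounded interval,
\begin{equation}\label{Rmon}
-R_b'(s)\ge C^{-1}|b|,\qquad|R_b(s)-R_{b'}(s)|\le C|b-b'| .
\end{equation}
At a point where some species of positive valence is present, define $\psi_\e$, $a_\e$ and $\Phi_\e$ by
\begin{equation}\label{virtual}
\sum_iz_ic_{i,\e}e^{z_i\psi_\e}=1,\qquad a_{i,\e}=c_{i,\e}e^{z_i\psi_\e},\qquad\Phi_\e=\phi_\e-\psi_\e .
\end{equation}
The first equation has exactly one solution by monotonicity. We have $a_\e\in\cA$ and $\rho_\e=R_{a_\e}(\psi_\e)$. At all other points $\rho_\e\le0$; there we set $\psi_\e=+\infty$ and $\Phi_\e=0$, and give $a_\e$ a fixed value in $\cA$.

Applied to $(c^D,\phi^D)$, the same formulas define Lipschitz functions $\psi^D$, $a^D$ and $\Phi^D$. They satisfy $\log a_i^D+z_i\Phi^D=\mu_i^D$.

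\begin{lemma}\label{lem:split}
For a.e.\ $t$ and every $K$ we have $\tau_K\psi_\e\in H^1(\Oe)$. Almost everywhere on $\{\psi_\e<\infty\}$,
\begin{equation}\label{G}
G_{i,\e}:=e^{z_i\psi_\e/2}g_{i,\e}=2\nabla\sqrt{a_{i,\e}}+z_i\sqrt{a_{i,\e}}\,\nabla\Phi_\e .
\end{equation}
Moreover,
\begin{equation}\label{split}
|\nabla\sqrt{a_\e}|^2+|a_\e||\nabla\Phi_\e|^2\le C_K|g_\e|^2\qquad\text{on }\{|\psi_\e|\le K\}.
\end{equation}
\end{lemma}
\begin{proof}
Regard $\psi_\e$ as a function of $u=\sqrt{c_\e}$. It is smooth where it is finite, and it tends to $+\infty$ at the remaining points. Its partial derivatives $-2z_iu_ie^{z_i\psi_\e}/I(a_\e)$ are bounded where $|\psi_\e|\le K$. Smooth truncations of $\psi_\e$ are therefore $C^1$ and Lipschitz functions of $u$. They belong to $W^{1,1}$, and the chain rule yields \eqref{G}.

Differentiating $\sum_iz_ia_{i,\e}=1$ shows that the mixed terms cancel when \eqref{G} is squared and summed:
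\[
\sum_i|G_{i,\e}|^2=4|\nabla\sqrt{a_\e}|^2+I(a_\e)|\nabla\Phi_\e|^2 .
\]
This proves \eqref{split}. Finally, $\nabla\psi_\e=\nabla\phi_\e-\nabla\Phi_\e$ is square integrable on $\{|\psi_\e|\le K\}$.
\end{proof}

By \eqref{Rsign} we can fix $M_1\ge\|\psi^D\|_\infty+\|\phi^D\|_\infty$ such that, for all $b\in\cA$,
\begin{equation}\label{M1}
R_b(s)\le q_*/2\quad(s\ge M_1),\qquad R_b(s)\ge q^*+q_*/2\quad(s\le-M_1).
\end{equation}
Set $M=2M_0+M_1+1$. The following screening estimate takes the place of the $L^\infty$-estimate in \cite{BGN}.

\begin{theorem}\label{thm:screen}
For a.e.\ $t$ there is $\zeta_\e\in H^1(\Oe;[0,1])$ such that $\zeta_\e=1$ on $\Gamma_D$, $\zeta_\e=0$ on $\{|\psi_\e|\ge M\}$, and
\begin{equation}\label{screen}
|\{\zeta_\e<1\}|\le C\lambda^2\cD_\e,\qquad\int|\nabla\zeta_\e|^2\le C\cD_\e .
\end{equation}
\end{theorem}
\begin{proof}
Let
\[
F=\tau_{M_0+M_1+1}(\psi_\e-\chi_\e)-\tau_{M_0+M_1}(\psi_\e-\chi_\e).
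\]
Then $|F|\le1$, with equality on $\{|\psi_\e|\ge M\}$. By Lemma \ref{lem:split}, $F\in H^1(\Oe)$, and $F=0$ on $\Gamma_D$. If $F>0$ then $\psi_\e>M_1$, and if $F<0$ then $\psi_\e<-M_1$. Hence \eqref{M1} gives
\[
(\rho_\e-q_\e)F\le-\tfrac{q_*}2|F| .
\]
Test \eqref{poisson} and \eqref{barrier} with $F$ and subtract. The surface charge cancels. Where $\nabla F\ne0$ we have $\nabla(\phi_\e-\chi_\e)=\nabla F+\nabla\Phi_\e$. Therefore
\[
\lambda^2\int|\nabla F|^2+\frac{q_*}2\int|F|\le-\lambda^2\int\nabla\Phi_\e\cdot\nabla F
\le\frac{\lambda^2}2\int|\nabla F|^2+\frac{\lambda^2}2\int_{\{|\psi_\e|\le M\}}|\nabla\Phi_\e|^2 .
\]
The last integral is at most $C\cD_\e$ by \eqref{split}. Take $\zeta_\e=\min(1,2-2|F|)$.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

We first define the effective coefficients from the equilibrium states of the medium. For a constant vector $b\in\cA$, consider the Poisson--Boltzmann problem
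\begin{equation}\label{PB}
\lambda^2\int\nabla\theta^b_\e\cdot\nabla f=\int R_b(\theta^b_\e)f+\int_{\Gamma_\e}\xi_\e f\,dS\qquad\text{for all }f\in H^1(\Oe),
\end{equation}
and put $c^b_{i,\e}=b_i\exp(-z_i\theta^b_\e)$.

\begin{lemma}\label{lem:PB}
Problem \eqref{PB} has a unique bounded solution, and $|\theta^b_\e|\le M$. For $b,b'\in\cA$ and $\varphi\in C^1(\overline\Omega)$,
\begin{align}
\|\theta^b_\e-\theta^{b'}_\e\|_\infty&\le C|b-b'|/(|b|+|b'|),\label{lip}\\
\lambda^2\int\varphi^2|\nabla\theta^b_\e|^2&\le C|b|\int\varphi^2+C\lambda^2\int|\nabla\varphi|^2,\label{cacc}\\
\lambda^2\int\varphi^2|\nabla(\theta^b_\e-\theta^{b'}_\e)|^2&\le C|b-b'|\int\varphi^2+C\lambda^2\int|\nabla\varphi|^2.\label{cacc2}
\end{align}
The first and second derivatives of $b\mapsto\theta^b_\e\in L^\infty(\Oe)$ are bounded on bounded sets, uniformly in $\e$.
\end{lemma}
\begin{proof}
Subtract \eqref{barrier} from \eqref{PB} and replace $R_b$ by $R_b\circ\tau_M$. By \eqref{M1}, the resulting problem is the Euler--Lagrange equation of a coercive convex functional, so it has a solution $\theta$. Testing with $(\pm(\theta-\chi_\e)-M_0-M_1)^+$ gives $|\theta|<M$. Hence $\theta$ solves \eqref{PB}. Uniqueness follows from monotonicity.

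Test the difference of two equations with $(\theta^b_\e-\theta^{b'}_\e-\delta)^+$, where $\delta=C|b-b'|/\max(|b|,|b'|)$ and $C$ is large. By \eqref{Rmon} this function vanishes, which proves \eqref{lip}. Testing with $\varphi^2\theta^b_\e$ and using \eqref{smear} with $|H_\e|\le C\lambda$ gives \eqref{cacc}. Testing the difference with $\varphi^2(\theta^b_\e-\theta^{b'}_\e)$ gives \eqref{cacc2}.

The linearized operator $-\lambda^2\Delta-R_b'(\theta^b_\e)$ with Neumann conditions has an inverse of norm at most $C$ on $L^\infty$, by the maximum principle. The implicit function theorem gives the last claim.
\end{proof}

Let $\cA_0$ be a countable dense subset of $\cA$ consisting of vectors with positive entries. The notion of $H$-limit used below is recalled in Lemma \ref{lem:H}.

\begin{proposition}\label{prop:coef}
There are a subsequence and Carath\'eodory functions $m_i$, $W$, $A_i$ on $\Omega\times\cA$ such that, for every $b\in\cA$,
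\[
c^b_{i,\e}\wto m_i(\cdot,b),\qquad W_\e(c^b_\e,\theta^b_\e)\to W(\cdot,b)\ \text{ in distributions},
\]
and $A_i(\cdot,b)$ is the $H$-limit of the weights $\exp(-z_i\theta^b_\e)$. The following hold for a.e.\ $x$, with constants independent of $x$.
\begin{enumerate}[label=(\alph*)]
\item $C^{-1}b_i\le m_i(x,b)\le Cb_i$. The map $m(x,\cdot)$ is Lipschitz, and $C^{1,1}$ on bounded sets. The sum $\sum_iz_im_i(x,b)$ does not depend on $b$.
\item $A_i$ is symmetric, $C^{-1}\le A_i\le C$, and $|A_i(x,b)-A_i(x,b')|\le C|b-b'|/(|b|+|b'|)$.
\item If $b$ has positive entries, then
\begin{equation}\label{h}
\begin{aligned}
h(x;b'|b)&:=W(x,b')-W(x,b)-\sum_i\big(m_i(x,b')-m_i(x,b)\big)\log b_i\\
&\ge C^{-1}\frac{|b-b'|^2}{|b|+|b'|}.
\end{aligned}
\end{equation}
\item The map $m(x,\cdot)$ is injective on $\cA$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a diagonal subsequence along which $\one_\e$ converges weakly and the three limits exist for $b\in\cA_0$. By \eqref{cacc}, $W(\cdot,b)$ is a bounded function. The estimates \eqref{lip}--\eqref{cacc2} and Lemma \ref{lem:H} extend the limits continuously to all $b\in\cA$. Together with the last claim of Lemma \ref{lem:PB} and the lower bound on the porosity in Lemma \ref{lem:ext}, they give (b) and the first two statements in (a). Testing \eqref{PB} with a fixed smooth function and using \eqref{smear} shows that $\sum_iz_im_i$ is the weak limit of $q^0_\e$.

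For (c), let $b\in\cA_0$. Let $(c,\phi)$ be any pair with $\int W_\e(c,\phi)\le C$ that satisfies Poisson's equation \eqref{poisson}, with charge density $\rho$. We use the convexity of $|\cdot|^2$, the inequality $r\log(r/s)-r+s\ge(\sqrt r-\sqrt s)^2$, and $\log c^b_{i,\e}=\log b_i-z_i\theta^b_\e$. They give
\begin{equation}\label{convex}
W_\e(c,\phi)-W_\e(c^b_\e,\theta^b_\e)-\sum_i(c_i-c^b_{i,\e})\log b_i\ge\big|\sqrt c-\sqrt{c^b_\e}\big|^2+r_\e,
\end{equation}
where
\[
r_\e=\lambda^2\nabla\theta^b_\e\cdot\nabla(\phi-\theta^b_\e)-\theta^b_\e\big(\rho-R_b(\theta^b_\e)\big).
\]
For $\varphi\in C_c^\infty(\Omega)$, test the difference of the two Poisson equations with $\varphi\theta^b_\e$. This shows $\int\varphi r_\e=O(\lambda)$.

Apply \eqref{convex} to $(c^{b'}_\e,\theta^{b'}_\e)$, and abbreviate the two states by $(c,\theta)$ and $(c',\theta')$. Since $b,b'\in\cA$,
\[
\sum_iz_ic_i'\big(e^{z_i\theta}-e^{z_i\theta'}\big)=\sum_iz_i(c_i'-c_i)e^{z_i\theta}.
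\]
All terms on the left have the same sign, so $|c'||\theta-\theta'|\le C|c-c'|$. It follows that $|b-b'|\le C|c-c'|$. Thus $|\sqrt c-\sqrt{c'}|^2\ge C^{-1}|b-b'|^2/(|b|+|b'|)$. Passing to the limit proves \eqref{h} on $\cA_0$, and continuity gives (c).

For (d), suppose $m(x,b)=m(x,b')$. By (a), $b$ and $b'$ have the same zero entries. Approximate $b$ by positive vectors in \eqref{h}. The logarithmic terms tend to zero by (a), so
\[
W(x,b')-W(x,b)\ge C^{-1}|b-b'|^2/(|b|+|b'|).
\]
Exchanging $b$ and $b'$ shows that $b=b'$.
\end{proof}

We work along this subsequence, which does not depend on the solutions. For a measurable $a:\Omega\to\cA$, we write $\theta^a_\e$ for the function $x\mapsto\theta^{a(x)}_\e(x)$, and similarly $c^a_\e$. The next lemma establishes local equilibrium at a fixed time.

\begin{lemma}\label{lem:static}
Let $t$ be a time at which the conclusions of Section \ref{sec:est} hold for all $\e$, and suppose that $\cD_\e(t)$ is bounded along a subsequence. Then there are a further subsequence and $a\in L^1(\Omega;\cA)$ such that, at time $t$,
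\[
a_\e-a\to0\ \text{ and }\ \psi_\e-\theta^a_\e\to0\ \text{ in measure},\qquad\|c_\e-c^a_\e\|_{L^1}\to0,\qquad c_\e\wto m(\cdot,a).
\]
\end{lemma}
\begin{proof}
By \eqref{split} and \eqref{screen}, $\zeta_\e\tau_K\sqrt{a_{i,\e}}$ is bounded in $H^1(\Oe)$ for every $K$. Along a diagonal subsequence, its extensions from Lemma \ref{lem:ext} converge in $L^2(\Omega)$ for all integers $K$. The limits are truncations of one another, because the limiting porosity is positive. Moreover, $|\{\zeta_\e<1\}|\to0$, and $a_{i,\e}\le Cc_{i,\e}$ on $\{\zeta_\e=1\}$. By equi-integrability there is $a\in L^1(\Omega;\cA)$ with
\[
\int_{\{\zeta_\e=1\}}|a_\e-a|\to0 .
\]

Fix $b\in\cA$ and $\varphi\in C_c^\infty(\Omega)$, and let $v=\tau_1(\psi_\e-\theta^b_\e)$. Test the difference of \eqref{poisson} and \eqref{PB} with $\varphi^2v$. Where $\nabla v\ne0$ we have $|\psi_\e|\le M+1$ and $\nabla(\phi_\e-\theta^b_\e)=\nabla v+\nabla\Phi_\e$. Hence, by \eqref{split}, Proposition \ref{prop:energy} and \eqref{cacc},
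\[
\int\varphi^2\big(R_b(\theta^b_\e)-\rho_\e\big)v\le C_\varphi\lambda^2\cD_\e+C_{\varphi,b}\lambda\to0 .
\]
The contribution of $\{\zeta_\e<1\}$ to the left side tends to zero by equi-integrability. On $\{\zeta_\e=1\}$, \eqref{Rmon} gives
\[
\big(R_b(\theta^b_\e)-R_{a_\e}(\psi_\e)\big)v\ge C^{-1}v^2-C|a_\e-b| .
\]
Consequently, with $C$ independent of $b$ and $\varphi$,
\[
\limsup_{\e\to0}\int\varphi^2\min\big(|\psi_\e-\theta^b_\e|^2,1\big)\le C\int_\Omega\varphi^2|a-b| .
\]
Approximate $a$ in $L^1$ by functions that are constant on finitely many cubes, and apply this inequality on each cube. In view of \eqref{lip}, we obtain $\psi_\e-\theta^a_\e\to0$ in measure.

Thus $c_\e-c^a_\e\to0$ in measure, and in $L^1$ by equi-integrability. By \eqref{lip}, the map $b\mapsto c^b_\e\in L^\infty$ is Lipschitz uniformly in $\e$. The same approximation of $a$ therefore shows $c^a_\e\wto m(\cdot,a)$.
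\end{proof}

\begin{proposition}\label{prop:conv}
There are a further subsequence and $a\in L^\infty(0,T;L^1(\Omega;\cA))$ such that $c_\e(t)$ converges weakly in $L^1(\Omega)$ for every $t$, with limit $m(\cdot,a(t))$ for a.e.\ $t$. Moreover, $a_\e-a\to0$ and $\psi_\e-\theta^a_\e\to0$ in measure on $(0,T)\times\Oe$, and
\begin{equation}\label{localeq}
\int_0^T\!\!\int_{\Oe}\big|c_{i,\e}-a_i\exp(-z_i\theta^a_\e)\big|\to0 .
\end{equation}
\end{proposition}
\begin{proof}
We have $\|J_{i,\e}(t)\|_{L^1}\le C\cD_\e(t)^{1/2}$. So the functions $t\mapsto\int c_{i,\e}\varphi$ are equicontinuous for each $\varphi\in C_c^\infty(\Omega)$. Together with equi-integrability, this yields a subsequence along which $c_\e(t)\wto\bar m(t)$ in $L^1$ for all $t$.

By Fatou's lemma, $\liminf_\e\cD_\e(t)<\infty$ for a.e.\ $t$. Lemma \ref{lem:static} then gives $\bar m(t)=m(\cdot,a(t))$ for some $a(t)$. By Proposition \ref{prop:coef}(d), $a$ is determined by $\bar m$, and it is jointly measurable. Hence the conclusions of Lemma \ref{lem:static} hold with this same $a(t)$ along every subsequence on which $\cD_\e(t)$ is bounded. Now apply Lemma \ref{lem:time} to the uniformly bounded quantity
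\[
\int\Big(\min\big(|a_\e-a|+|\psi_\e-\theta^a_\e|,1\big)+|c_\e-c^a_\e|\Big).\qedhere
\]
\end{proof}

We can now state the main result. Let $m^0$ be the weak limit of $c^0_\e$, and set
\[
V(a)=\int_\Omega\Big(W(x,a)-\sum_im_i(x,a)\log c_i^D\Big).
\]

\begin{theorem}\label{thm:main}
Assume (A1)--(A5), and let $(c_\e,\phi_\e)$ be any weak solutions of \eqref{PNP}. Along a subsequence, Propositions \ref{prop:coef} and \ref{prop:conv} hold, and there is a function $\Phi$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\sqrt{a_i},\Phi\in L^2(0,T;H^1(\Omega))$ and $\sqrt{a_i}\,\nabla\Phi\in L^2((0,T)\times\Omega)$. On $\Gamma_D$ we have $a=a^D$ and $\Phi=\Phi^D$, that is, $\log a_i+z_i\Phi=\mu_i^D$.
\item With $G_i=2\nabla\sqrt{a_i}+z_i\sqrt{a_i}\,\nabla\Phi$, the fluxes converge weakly in $L^1((0,T)\times\Omega)$:
\[
J_{i,\e}\wto J_i=-D_i\sqrt{a_i}\,A_i(x,a)G_i=-D_iA_i(x,a)\big(\nabla a_i+z_ia_i\nabla\Phi\big).
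\]
\item The pair $(a,\Phi)$ is a weak solution of \eqref{macro} with initial datum $m^0$ and no flux through $\partial\Omega\setminus\Gamma_D$. That is, for a.e.\ $t$ and all $\varphi$ as in \eqref{transport},
\begin{equation}\label{weakmacro}
\int_\Omega m_i(x,a(t))\varphi(t)-\int_\Omega m_i^0\varphi(0)=\int_0^t\!\!\int_\Omega\big(m_i(x,a)\partial_t\varphi+J_i\cdot\nabla\varphi\big).
\end{equation}
\item For a.e.\ $t$,
\begin{equation}\label{EImacro}
V(a(t))+\sum_i\int_0^t\!\!\int_\Omega\big(D_iA_i(x,a)G_i\cdot G_i+J_i\cdot\nabla\mu_i^D\big)\le\limsup_{\e\to0}V_\e(0).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Passing to a subsequence, we may assume that $J_{i,\e}\wto J_i$ in $L^1$, that $|g_\e|\wto\gamma$ in $L^2$, and that $|g_{i,\e}|^2$ converges as a measure on $(0,T)\times\Omega$. Let $\sigma_i$ be the density of the absolutely continuous part of this measure. Equation \eqref{weakmacro} follows from \eqref{transport}; the task is to identify $J_i$. By \eqref{screen}, $\nabla\zeta_\e$ is bounded in $L^2((0,T)\times\Oe)$ and vanishes outside a set of measure $O(\lambda^2)$. In particular, it tends to zero in $L^1$.

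\medskip\noindent\emph{Step 1: The activities and the potential.}
The functions $\zeta_\e\tau_K\sqrt{a_{i,\e}}$ are bounded in $L^2(0,T;H^1(\Oe))$, and their extensions converge weakly to $\tau_K\sqrt{a_i}$. By \eqref{split} and Lemma \ref{lem:ext}, $|\nabla\tau_K\sqrt{a_i}|\le C\gamma$ with $C$ independent of $K$. This gives the regularity of $\sqrt{a_i}$ and its trace on $\Gamma_D$.

If $\Gamma_D=\emptyset$, we choose the free constant in $\phi_\e(t)$ so that zero is a median of $\Phi_\e(t)$ on $\{\psi_\e<\infty\}$. Let $f^K_\e=\zeta_\e\tau_K\Phi_\e$, so that
\begin{equation}\label{fK}
\nabla f^K_\e=\zeta_\e\one_{\{|\Phi_\e|<K\}}\nabla\Phi_\e+\tau_K\Phi_\e\,\nabla\zeta_\e .
\end{equation}
Either $f^K_\e$ has median zero, or it has trace $\tau_K\Phi^D$ on $\Gamma_D$. In both cases, Poincar\'e's inequality in $W^{1,1}$ and \eqref{screen} give
\begin{equation}\label{tight}
\|f^K_\e(t)\|_{L^1}\le C\big(1+\cD_\e(t)^{1/2}\big)+CK\lambda\cD_\e(t).
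\end{equation}
Hence, in space and time,
\begin{equation}\label{tight2}
\limsup_{\e\to0}|\{|\Phi_\e|\ge K\}|\le C/K .
\end{equation}
For each integer $K$, the extensions of $f^K_\e$ are bounded in $L^2(0,T;H^1(\Omega))$. Let $\Phi^K$ be their weak limits along a diagonal subsequence. The last term in \eqref{fK} tends to zero in $L^1$. So \eqref{split} and Lemma \ref{lem:ext} give $|\nabla\Phi^K|\le C\gamma|a|^{-1/2}$. By \eqref{tight}, $\Phi^K$ is bounded in $L^2(0,T;L^1(\Omega))$ uniformly in $K$. Let $\Phi$ be a weak limit of $\Phi^K$ in $L^2(0,T;H^1(\Omega))$ along a sequence $K\to\infty$. Then $|a|^{1/2}|\nabla\Phi|\le C\gamma$ and $\Phi=\Phi^D$ on $\Gamma_D$. This proves (a).

\medskip\noindent\emph{Step 2: Products with the corrector fields.}
Fix $i$, $b\in\cA_0$, $e\in\mathbb Q^n$ and a ball $U\Subset\Omega$. Let $N_\e$ be the correctors of Lemma \ref{lem:H} for the weights $\exp(-z_i\theta^b_\e)$, and put
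\[
B_\e=\one_\e\exp(-z_i\theta^b_\e)(e+\nabla N_\e),\qquad B=A_i(\cdot,b)e .
\]
Weak limits in Steps 2--4 are taken in $L^1((0,T)\times U)$. We use repeatedly that a weakly convergent sequence in $L^1$ may be multiplied by a bounded sequence that converges in measure.

The field $B_\e$ does not depend on time, and $|B_\e|^2$ is equi-integrable. We may therefore apply \eqref{divcurl} after integration against a test function of $t$. This gives
\[
B_\e\cdot\nabla\big(\zeta_\e\tau_K\sqrt{a_{i,\e}}\big)\wto B\cdot\nabla\tau_K\sqrt{a_i},\qquad B_\e\cdot\nabla f^K_\e\wto B\cdot\nabla\Phi^K .
\]
By \eqref{fK}, \eqref{tight2} and the equi-integrability of $|B_\e|^2$,
\[
\lim_{K\to\infty}\limsup_{\e\to0}\big\|B_\e\cdot(\nabla f^K_\e-\zeta_\e\nabla\Phi_\e)\big\|_{L^1}=0 .
\]
Thus $\zeta_\e B_\e\cdot\nabla\Phi_\e\wto B\cdot\nabla\Phi$.

Now fix $K$. Let $\eta$ be the characteristic function of $\{|a|\le K\}$, and $\eta_\e$ that of $\{\zeta_\e=1,\ |a_\e|\le K+1,\ |a|\le K\}$. Then $\eta_\e-\eta\to0$ in measure. From \eqref{G} and the limits above we obtain
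\begin{equation}\label{curlside}
\eta_\e G_{i,\e}\cdot B_\e\wto\eta\,G_i\cdot B .
\end{equation}

\medskip\noindent\emph{Step 3: The flux.}
Let $N^\delta_\e$ be the Lipschitz approximations from Lemma \ref{lem:H}. Test \eqref{transport} with $\varphi N^\delta_\e$, where $\varphi\in C_c^\infty((0,T)\times U)$. Since $N^\delta_\e\to0$ uniformly, we find $J_{i,\e}\cdot\nabla N^\delta_\e\wto0$. We multiply by $\eta_\e$. As $\eta_\e J_{i,\e}$ is bounded in $L^2$, we can then let $\delta\to0$ and obtain
\begin{equation}\label{divside}
\eta_\e J_{i,\e}\cdot(e+\nabla N_\e)\wto\eta\,J_i\cdot e .
\end{equation}
On the other hand,
\[
\eta_\e J_{i,\e}\cdot(e+\nabla N_\e)=-D_i\sqrt{a_{i,\e}}\,\exp\big(z_i(\theta^b_\e-\psi_\e)\big)\,\eta_\e G_{i,\e}\cdot B_\e .
\]
On $\{\eta_\e=1\}$ the exponential is bounded. By Proposition \ref{prop:conv} and \eqref{lip}, it differs from $1$ by at most $C|a-b|$ plus a bounded term that tends to zero in measure.

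The sequence $\eta_\e|G_{i,\e}||B_\e|$ is equi-integrable and at most $C(|g_{i,\e}|^2+|B_\e|^2)$. Its weak limits are therefore at most $C(\sigma_i+|e|^2)$, with $C$ independent of $b$. Comparing \eqref{curlside} and \eqref{divside}, and letting $K\to\infty$, gives
\[
\big|J_i\cdot e+D_i\sqrt{a_i}\,G_i\cdot A_i(x,b)e\big|\le C\sqrt{a_i}\,|a-b|\,(\sigma_i+|e|^2)\qquad\text{a.e.}
\]
Outside a single null set this holds for all $b\in\cA_0$ and $e\in\mathbb Q^n$. Letting $b\to a(t,x)$ proves (b), and hence (c).

\medskip\noindent\emph{Step 4: The energy inequality.}
We have
\[
|g_{i,\e}|^2\ge\eta_\e e^{-z_i\psi_\e}|G_{i,\e}|^2\ge\eta_\e\exp\big(z_i(\theta^b_\e-\psi_\e)\big)\,\big(2G_{i,\e}-e-\nabla N_\e\big)\cdot B_\e .
\]
Arguing as in Step 3, we find
\[
\sigma_i\ge(2G_i-e)\cdot A_i(x,b)e-C|a-b|(\sigma_i+|e|^2)\qquad\text{a.e.}
\]
Letting $b\to a(t,x)$ and $e\to G_i(t,x)$ gives $\sigma_i\ge A_i(x,a)G_i\cdot G_i$.

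For a.e.\ $t$, apply \eqref{convex} to $(c_\e(t),\phi_\e(t))$. It shows that every limit measure of $W_\e(c_\e(t),\phi_\e(t))$ dominates
\[
W(x,b)+\sum_i\big(m_i(x,a(t))-m_i(x,b)\big)\log b_i\qquad\text{for all }b\in\cA_0 .
\]
Letting $b\to a(t,x)$, we see that it dominates $W(x,a(t))$. Replacing $\phi_\e$ by $\phi_\e-\phi^D$ changes the energy by $O(\lambda)$. Thus $\liminf_\e V_\e(t)\ge V(a(t))$, and (d) follows from \eqref{EI}.
\end{proof}

We next compute the coefficients for structured media. Consider a family of cells, grains and surface charges $\xi$ in $\R^n$ that satisfies the geometric conditions and (A2) with $\e=1$ and a fixed $L$. Assume that it is either periodic, or random with a law that is invariant and ergodic under translations. Let $\mathcal F$ be its pore space.

We obtain $\Oe$ by scaling with $\e$ and keeping the cells contained in $\Omega$, and we set $\xi_\e=\e\,\xi(\cdot/\e)$. The hypotheses of Section \ref{sec:micro} then hold with a larger $L$. Let $\langle\cdot\rangle$ denote the mean value of a periodic or stationary field, and let $-\bar q<0$ be the mean surface charge per unit pore volume.

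\begin{theorem}\label{thm:random}
Suppose that $\e/\lambda\to\kappa\in[0,\infty)$. If $\kappa>0$, let $\theta^b$ be the unique bounded weak solution of
\begin{equation}\label{cell}
-\Delta\theta^b=\kappa^2R_b(\theta^b)\ \text{ in }\mathcal F,\qquad\nabla\theta^b\cdot\nu=\kappa^2\xi\ \text{ on }\partial\mathcal F .
\end{equation}
If $\kappa=0$, let $\theta^b$ be the constant with $R_b(\theta^b)=\bar q$. Then, almost surely in the random case, $\theta^b_\e-\theta^b(\cdot/\e)\to0$ in measure for all $b\in\cA$. The coefficients in \eqref{macro} are deterministic and independent of $x$ and of the subsequence:
\[
m_i(b)=b_i\big\langle\one_{\mathcal F}\,e^{-z_i\theta^b}\big\rangle,\qquad
A_i(b)e\cdot e=\inf_v\big\langle\one_{\mathcal F}\,e^{-z_i\theta^b}|e+v|^2\big\rangle .
\]
The infimum is over periodic, respectively stationary, square integrable gradient fields $v$ of mean zero.
\end{theorem}
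\begin{proof}
By Lipschitz dependence on $b$, it suffices to consider $b\in\cA_0$.

Let $\kappa>0$. Apply Lemma \ref{lem:PB} with $\lambda=\e/\kappa$ on a ball centered at the origin. The functions $\theta^b_\e(\e\,\cdot)$ are bounded in $L^\infty$ and, by \eqref{cacc}, locally in $H^1$. Any limit solves \eqref{cell}. Let $w$ be the difference of two bounded solutions. Testing with $\varphi^2w$ and using \eqref{Rmon} gives
\[
\int_{\mathcal F}\varphi^2w^2\le C\int_{\mathcal F}|\nabla\varphi|^2w^2 .
\]
The choice $\varphi=e^{-\delta|y|}$ with $\delta$ small shows that $w=0$. By uniqueness, $\theta^b$ is periodic, respectively stationary.

Now put $w=\theta^b_\e-\theta^b(\cdot/\e)$ and test with $\varphi^2w$, where $\varphi\in C_c^\infty(\Omega)$. Using \eqref{cacc} for both functions, we get
\[
\int\varphi^2w^2\le C_{\varphi,b}\big(\lambda+|1-\e^2/(\kappa\lambda)^2|\big)\to0 .
\]

Let $\kappa=0$ and $w=\theta^b_\e-\theta^b$. Testing \eqref{PB} with $f=\varphi^2w$ and using \eqref{smear}, \eqref{Rmon} and \eqref{cacc} gives
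\[
C^{-1}\int\varphi^2w^2\le\int(\bar q-q^0_\e)f+C_{\varphi,b}(\lambda+\e/\lambda).
\]
Away from $\partial\Omega$ we have $\one_\e(\bar q-q^0_\e)=Q(\cdot/\e)$ for a bounded periodic or stationary field $Q$ of mean zero. Let $Q_r$ be its average over balls of radius $r$. Replacing $Q$ by $Q_r$, and $f$ by its extension, changes the integral on the right by at most $Cr\e\|\nabla f\|_{L^1}$. This is $O(r\e/\lambda)$ and tends to zero. By the ergodic theorem, $\limsup_\e\int\varphi^2w^2\le C_\varphi\langle|Q_r|\rangle$, and the right side tends to zero as $r\to\infty$.

In both cases $w\to0$ in measure. The formula for $m_i$ follows from the ergodic theorem. By Lemma \ref{lem:H}, $A_i(b)$ is the $H$-limit of $\exp(-z_i\theta^b(\cdot/\e))$. For periodic or stationary ergodic weights on perforated domains with the extension property, this limit is given by the stated variational formula; see \cite[Chapters 3 and 8]{JKO}.
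\end{proof}

\begin{remark}
For $\kappa>0$, equations \eqref{macro} and \eqref{cell} form the space-charge model without solvent flow. For $\kappa=0$, set $c_i=a_ie^{-z_i\theta^a}$ and $\phi=\Phi+\theta^a$. Then \eqref{macro} becomes the Teorell--Meyer--Sievers model
\[
\langle\one_{\mathcal F}\rangle\,\partial_tc_i=\nabla\cdot\big(D_iA_{hom}(\nabla c_i+z_ic_i\nabla\phi)\big),\qquad\sum_iz_ic_i=\bar q,
\]
where $A_{hom}$ is the usual homogenized matrix of $\mathcal F$. The boundary condition $\log c_i+z_i\phi=\mu^D_i$ is Donnan's law. In general $c_i\ne c_i^D$ on $\Gamma_D$.
\end{remark}

We return to general media and identify the limit when a regular solution exists. The proof uses the relative entropy method; see \cite{Fis} for its application to reaction--diffusion systems.

\begin{theorem}\label{thm:ws}
Fix a sequence along which Proposition \ref{prop:coef} holds and $c^0_\e\wto m^0$. Suppose that \eqref{weakmacro} has a solution $(\tilde a,\tilde\Phi)$ which is Lipschitz on $[0,T]\times\overline\Omega$, has $\tilde a_i>0$ there, and equals $(a^D,\Phi^D)$ on $\Gamma_D$. Assume that $\limsup_\e V_\e(0)\le V(\tilde a(0))$. Then every limit in Theorem \ref{thm:main} satisfies $a=\tilde a$ and $\nabla\Phi=\nabla\tilde\Phi$. In particular, \eqref{localeq} and the convergence of the fluxes hold along the whole sequence.
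\end{theorem}
\begin{proof}
We suppress $x$, and write $A_i=A_i(a)$ and $\tilde A_i=A_i(\tilde a)$. Set
\begin{gather*}
\tilde\mu_i=\log\tilde a_i+z_i\tilde\Phi,\qquad X_i=G_i-\sqrt{a_i}\,\nabla\tilde\mu_i,\qquad\ell_i=a_i/\tilde a_i-1,\qquad\hat\Phi=\Phi-\tilde\Phi,\\
h=h(a|\tilde a),\qquad\mathcal H(t)=\int_\Omega h .
\end{gather*}
By \eqref{h}, $|a-\tilde a|^2\le C|a|h$. Direct computation, using $\sum_iz_i\nabla a_i=\sum_iz_i\nabla\tilde a_i=0$, gives
\begin{align}
\tilde a_i\nabla(\ell_i+z_i\hat\Phi)&=\sqrt{a_i}\,X_i-z_i(a_i-\tilde a_i)\nabla\hat\Phi,\label{id1}\\
I(a)\nabla\hat\Phi&=\sum_iz_i\big(\sqrt{a_i}\,X_i+\ell_i\nabla\tilde a_i\big).\label{id2}
\end{align}
From \eqref{id2} and Proposition \ref{prop:coef}(b) we deduce
\begin{equation}\label{err}
|a|^{1/2}|\nabla\hat\Phi|\le C(|X|+\sqrt h),\qquad|a|^{1/2}|A_i-\tilde A_i|\le C\sqrt h .
\end{equation}

For positive $b\in\cA$ let $p(b)=\sum_im_i(b)\log b_i-W(b)$. The inequality $h\ge0$ reads
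\[
p(b)-p(b')\ge\sum_im_i(b')(\log b_i-\log b_i').
\]
Exchanging $b$ and $b'$ shows that $dp=\sum_im_i\,db_i/b_i$ on the relative interior of $\cA$. Since this form is closed, the bilinear form $\sum_iDm_i(b)[v]\,v_i'/b_i$ is symmetric in the tangent vectors $v,v'$. Take $b=\tilde a$, $v=a-\tilde a$ and $v'=\partial_t\tilde a$. By Proposition \ref{prop:coef}(a), the Taylor remainder of $m$ is at most $C\min(|v|^2,|v|)\le Ch$. Hence
\begin{equation}\label{sym}
\sum_i\big(m_i(a)-m_i(\tilde a)\big)\partial_t\log\tilde a_i=\sum_i\partial_tm_i(\tilde a)\,(\ell_i+z_i\hat\Phi)+O(h).
\end{equation}
The term with $\hat\Phi$ could be added because $\sum_iz_i\partial_tm_i(\tilde a)=0$.

Test \eqref{weakmacro} with $\tilde\mu_i-\mu_i^D$, sum over $i$, and subtract the result from \eqref{EImacro}. We use that $\sum_iz_im_i$ is independent of $a$, the formula for $dp$, and the hypothesis on $V_\e(0)$. For a.e.\ $t$ this gives
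\[
\mathcal H(t)\le-\sum_i\int_0^t\!\!\int_\Omega\Big(D_iA_iG_i\cdot X_i+\big(m_i(a)-m_i(\tilde a)\big)\partial_t\log\tilde a_i\Big).
\]
Both $\partial_tm_i(\tilde a)$ and the flux $-D_i\tilde a_i\tilde A_i\nabla\tilde\mu_i$ are bounded. We may therefore test the equation for $\tilde a$ with $\ell_i+z_i\hat\Phi$, which lies in $L^1(0,T;W^{1,1}(\Omega))$ and vanishes on $\Gamma_D$. With \eqref{sym} and \eqref{id1} we arrive at
\begin{multline*}
\mathcal H(t)+\sum_iD_i\int_0^t\!\!\int_\Omega A_iX_i\cdot X_i\le C\int_0^t\mathcal H\\
+\sum_iD_i\int_0^t\!\!\int_\Omega\Big(\sqrt{a_i}\,(\tilde A_i-A_i)X_i-z_i(a_i-\tilde a_i)\tilde A_i\nabla\hat\Phi\Big)\cdot\nabla\tilde\mu_i .
\end{multline*}
By \eqref{err}, the last integrand is at most $C\sqrt h\,(|X|+\sqrt h)$. Young's inequality and Gronwall's lemma give $\mathcal H=0$ and $X=0$. Then $\nabla\hat\Phi=0$ by \eqref{err}.
\end{proof}

\begin{remark}
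Initial data as required in Theorem \ref{thm:ws} exist for every continuous $a^0:\overline\Omega\to\cA$ with positive entries. Let $\phi^0_\e$ solve \eqref{poisson} with charge density $R_{a^0(x)}(\phi^0_\e)$ and boundary value $\phi^D$, and put $c^0_{i,\e}=a^0_i\exp(-z_i\phi^0_\e)$. The proof of Lemma \ref{lem:PB} gives existence and $|\phi^0_\e|\le M$. Testing with $\varphi^2(\phi^0_\e-\phi^D)$ gives \eqref{cacc} for $\phi^0_\e$, so no energy concentrates at $\partial\Omega$. For $\varphi\in C_c^\infty(\Omega)$, testing with $\varphi^2(\phi^0_\e-\theta^b_\e)$ gives
\[
\limsup_{\e\to0}\int\varphi^2\Big(\lambda^2|\nabla(\phi^0_\e-\theta^b_\e)|^2+|\phi^0_\e-\theta^b_\e|^2\Big)\le C\int_\Omega\varphi^2|a^0-b| .
\]
Localizing to small cubes, we obtain $c^0_\e\wto m(\cdot,a^0)$ and $V_\e(0)\to V(a^0)$.
\end{remark}

\section{Discussion and outlook}\label{sec:disc}

For $\e\lesssim\lambda\ll1$, the homogenization of the nonlinear evolution problem \eqref{PNP} reduces to two static problems: the Poisson--Boltzmann equation \eqref{PB}, and a linear conductivity problem with the corresponding Boltzmann weight. The form \eqref{macro} of the limit is the same for all admissible geometries. Periodicity and ergodicity serve only to compute the coefficients. As a by-product, we obtain global weak solutions of \eqref{macro}.

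Several questions remain open here. We do not prove uniqueness of weak solutions of \eqref{macro}, so subsequences are needed outside the setting of Theorem \ref{thm:ws}. The argument also gives no rate of convergence.

The net charge in (A2) provides the lower bound $q_*$ and a conductivity that cannot vanish. In an uncharged medium, or near a junction of oppositely charged media, our estimates do not exclude insulating regions without ions. For $\lambda\ll\e$ the free energy diverges by Remark \ref{rem:sharp}. One expects the counterions to condense on the walls and to contribute a surface conductivity.

Finally, we have not included the motion of the solvent. Theorem \ref{thm:screen} uses only Poisson's equation and the dissipation, so it remains available for the Stokes--PNP system. In three dimensions, however, our bounds do not make the convective flux uniformly integrable, and a renormalized formulation of the limit seems to be needed.

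\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:ext}
There are linear extension operators $E_\e:W^{1,q}(\Oe)\to W^{1,q}(\Omega)$, the same for $q=1,2$, such that for all $k$
\[
\|E_\e f\|_{L^q(Z_k)}\le C\|f\|_{L^q(Z_k\cap\Oe)},\qquad\|\nabla E_\e f\|_{L^q(Z_k)}\le C\|\nabla f\|_{L^q(Z_k\cap\Oe)} .
\]
The Sobolev and Poincar\'e inequalities therefore hold on $\Oe$ with uniform constants. Every weak limit $\omega$ of $\one_\e$ satisfies $\omega\ge C^{-1}$. If $\one_\e\wto\omega$, $E_\e f_\e\wto f$ in $L^2(0,T;H^1(\Omega))$ and $\one_\e|\nabla f_\e|\wto\gamma$, then $\one_\e f_\e\wto\omega f$ and $|\nabla f|\le C\gamma$.
\end{lemma}
\begin{proof}
Transport the extension operator from $Y^f$ to $Y$ of \cite{CSJP} (see also the appendix of \cite{BGN}) by the maps $\Lambda_k$. The bound on $\omega$ holds because each cell contains a fixed fraction of pore space, and the complement of the cells lies in $\Oe$.

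The convergence of $\one_\e f_\e$ follows from Rellich's theorem after integration against a test function of $t$. For continuous $\varphi\ge0$ with compact support, the cellwise estimate gives
\[
\int_0^T\!\!\int_\Omega\varphi|\nabla E_\e f_\e|\le C\int_0^T\!\!\int_{\Oe}\varphi|\nabla f_\e|+o(1).
\]
Lower semicontinuity yields the last claim.
\end{proof}

\begin{lemma}\label{lem:sup}
Let $0<\ell\le1$, and let $v\in H^1(\Oe)$ satisfy $\int(\nabla v\cdot\nabla f+\ell^{-2}vf)=\int H\cdot\nabla f$ for all $f\in H^1(\Oe)$. Then $\|v\|_\infty\le C\ell\|H\|_\infty$, with $C$ independent of $\ell$ and $\e$.
\end{lemma}
\begin{proof}
Fix $x_0\in\Omega$ and test with $\varphi^2v$, where $\varphi=\exp(-|x-x_0|/(2\ell))$. This gives $\int\varphi^2v^2\le C\ell^{n+2}\|H\|_\infty^2$. De Giorgi's local boundedness estimate states that
\[
\|v\|_{L^\infty(B_\ell(x_0)\cap\Oe)}\le C\ell^{-n/2}\|v\|_{L^2(B_{2\ell}(x_0)\cap\Oe)}+C\ell\|H\|_\infty ;
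\]
see \cite[Chapter 4]{HL}. Its proof uses the test functions $\eta^2(\pm v-k)^+$ with cut-off functions $\eta$, and the Sobolev inequality. These test functions are admissible up to $\partial\Oe$, the zero-order term has the favorable sign, and the Sobolev constant is uniform by Lemma \ref{lem:ext}. The two estimates give the claim.
\end{proof}

\begin{lemma}\label{lem:H}
Let $C^{-1}\le w_\e\le C$ on $\Oe$. There are a subsequence and a symmetric, bounded, uniformly elliptic matrix field $A$, called the $H$-limit of $w_\e$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each ball $U\Subset\Omega$ and $e\in\R^n$ there are, along a further subsequence, $N_\e\wto0$ in $H^1(U)$ with $|\nabla N_\e|^2$ equi-integrable, such that $B_\e=\one_\e w_\e(e+\nabla N_\e)$ satisfies
\begin{equation}\label{divcurl}
B_\e\cdot\nabla f_\e\wto Ae\cdot\nabla f\ \text{ in }L^1(U)\qquad\text{whenever }f_\e\wto f\text{ in }H^1(U).
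\end{equation}
\item For each $\delta>0$ there are, along a further subsequence, functions $N^\delta_\e$ with bounded Lipschitz constants such that $N^\delta_\e\to0$ uniformly and $\limsup_\e\|\nabla(N_\e-N^\delta_\e)\|_{L^2(U)}\le\delta$.
\item If $w'_\e$ has $H$-limit $A'$, then $|A-A'|\le C\limsup_\e\|w_\e-w_\e'\|_\infty$. If $w_\e-w_\e'\to0$ in measure, then $A=A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{lem:ext} provides the hypotheses of the compactness theorem of Briane, Damlamian and Donato \cite{BDD}, namely uniformly bounded extension operators and a positive limiting porosity. That theorem gives a subsequence and $A$ with the following property. Let $\mathfrak f\in H^{-1}(\Omega)$, and let $v_\e\in H^1(\Oe)$ vanish on $\partial\Omega$ and solve
\[
\int w_\e\nabla v_\e\cdot\nabla f=\langle\mathfrak f,E_\e f\rangle\qquad\text{for all }f\in H^1(\Oe)\text{ vanishing on }\partial\Omega .
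\]
Then $E_\e v_\e\wto v$ in $H^1_0(\Omega)$ and $\one_\e w_\e\nabla v_\e\wto A\nabla v$ in $L^2$, where $-\nabla\cdot(A\nabla v)=\mathfrak f$.

Choose $\mathfrak f$ so that $v=e\cdot x$ in a ball $U'$ with $U\Subset U'\Subset\Omega$. Testing with $\varphi f_\e$, $\varphi\in C_c^\infty(U')$, gives \eqref{divcurl} in distributions for $\one_\e w_\e\nabla v_\e$ in place of $B_\e$. The decomposition lemma \cite[Lemma 1.2]{FMP} allows us to write $E_\e v_\e=e\cdot x+N_\e+r_\e$ in $U'$. Here $N_\e,r_\e\wto0$, $|\nabla N_\e|^2$ is equi-integrable, and $\nabla r_\e\to0$ in measure. For $\varphi\in C_c^\infty(U')$,
\[
\int\varphi\,w_\e|\nabla r_\e|^2=\int\varphi\,w_\e\nabla v_\e\cdot\nabla r_\e-\int\varphi\,B_\e\cdot\nabla r_\e\to0 .
\]
So $\one_\e\nabla r_\e\to0$ in $L^2(U)$. Together with equi-integrability, this proves (a).

The Lipschitz truncation of $N_\e$ at level $K$ \cite[Section 6.6]{EG} differs from $N_\e$ in $H^1(U)$ by a quantity that tends to zero as $K\to\infty$. By equi-integrability this is uniform in $\e$. Subtracting the uniform limit of the truncations along a subsequence gives (b).

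Finally, by \eqref{divcurl}, $(A-A')e\cdot e'$ is the weak limit of $\one_\e(w_\e-w_\e')(e+\nabla N_\e)\cdot(e'+\nabla N_\e')$. The weak limit of $\one_\e|e+\nabla N_\e|^2$ is at most $C|e|^2$, and similarly for $N_\e'$. These facts and equi-integrability give (c).
\end{proof}

The last lemma is an elementary form of the compactness principle of Rossi and Savar\'e \cite{RS}.

\begin{lemma}\label{lem:time}
Let $d_\e\ge0$ be bounded in $L^1(0,T)$, and let $r_\e\ge0$ be bounded in $L^\infty(0,T)$. Suppose that, for a.e.\ $t$, $r_\e(t)\to0$ along every subsequence on which $d_\e(t)$ is bounded. Then $r_\e\to0$ in $L^1(0,T)$.
\end{lemma}
\begin{proof}
For every $K$, dominated convergence gives $r_\e\one_{\{d_\e\le K\}}\to0$ in $L^1(0,T)$. The set $\{d_\e>K\}$ has measure at most $C/K$.
\end{proof}

\end{document}
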